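\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\Met}{{\mathcal R}}
\newcommand{\Hyp}{{\mathcal H}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Horocycle flows for a generic metric]
{Horocycle flows for foliations by hyperbolic surfaces with a generic metric}
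\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be any smooth foliation of a closed manifold by hyperbolic
surfaces. For a generic leafwise hyperbolic metric, every probability
measure invariant by the horocycle flow is shown to be invariant by the
geodesic flow. For such a metric the horocycle flow is minimal if and
only if the affine action is minimal, and it is uniquely ergodic if and
only if $\FF$ has a unique harmonic measure.
\end{abstract}

\maketitle

\section{Introduction}

The horocycle flow of a closed hyperbolic surface is minimal, by a theorem
of G.~A.~Hedlund \cite{H}, and uniquely ergodic, by a theorem of
H.~Furstenberg \cite{F}. Following \cite{MMV}, we ask what remains of these
theorems when the surface is replaced by a foliation. Our standing
hypothesis is as follows.

\begin{assumption}\label{ass}
$\FF$ is an oriented $2$-dimensional $C^\infty$ foliation of codimension $q$
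on a closed manifold $M$, and it admits a leafwise metric of curvature $-1$.
\end{assumption}

We do not assume that $\FF$ is minimal. A leafwise metric is understood to
be $C^\infty$ along the leaves, with all its leafwise derivatives
continuous on $M$. Let $\Met$ be the space of these metrics, with the
topology of uniform convergence of each leafwise derivative, and let
$\Hyp\subset\Met$ consist of those of curvature $-1$. Both spaces are
Polish.

Let $\Pi:\hat M\to M$ be the circle bundle of directions tangent to $\FF$.
A metric $\gamma\in\Hyp$ defines on $\hat M$ a locally free action of
$PSL(2,\R)$, and in particular the geodesic flow $g^t$ and the stable
horocycle flow $h^s$. Since
\begin{equation}\label{comm}
g^t\circ h^s\circ g^{-t}=h^{se^{-t}},
\end{equation}
these flows generate an action of the affine group $B$. This action need
not be minimal when $\FF$ is, and the foliated form of Hedlund's theorem is
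the following problem of Mart\'inez, Matsumoto and Verjovsky
(\cite{MMV}, \cite[Question 1.2]{M1}).

\begin{question}\label{question}
If the $B$-action is minimal, must $h^s$ be minimal?
\end{question}

Here are the closest earlier results. In (A)--(C), $\FF$ is minimal.

\medskip\noindent
(A) The answer is positive if $q=1$, and more generally if some leaf has a
simple closed geodesic whose holonomy is weakly expanding on a suitable
open set \cite{M1}.

\medskip\noindent
(B) If no leaf is simply connected, then $h^s$ is minimal \cite{ADMV1}.

\medskip\noindent
(C) If $\FF$ is Riemannian, then $h^s$ is minimal and uniquely ergodic
\cite{ADMV2}. See \cite{AD,M2} for the homogeneous case.

\medskip\noindent
(D) The flow $h^s$ is uniquely ergodic for certain flat projective bundles
\cite{BG,BEW}.

\medskip
Each of these restricts the holonomy of $\FF$. We impose no condition on
$\FF$, and let the metric vary instead. Call $\gamma\in\Hyp$ {\em rigid} if
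every $h^s$-invariant probability measure on $\hat M$ is $g^t$-invariant.
Our main result is this.

\begin{theorem}\label{main}
For every $(M,\FF)$ satisfying Assumption \ref{ass}, the rigid metrics form
a residual subset of $\Hyp$.
\end{theorem}

A minimal set of $h^s$ is the support of an $h^s$-invariant measure, so for
a rigid metric it is $B$-invariant. Also, a minimal foliation with a
holonomy invariant transverse measure has minimal $B$-action \cite{MMV}.
This gives Hedlund's theorem for a generic metric.

\begin{corollary}\label{hedlund}
For a residual set of $\gamma\in\Hyp$, the flow $h^s$ and the $B$-action
have the same minimal sets. For these metrics Question \ref{question} has
a positive answer, and $h^s$ is minimal whenever $\FF$ is minimal and has a
holonomy invariant transverse measure.
\end{corollary}

Theorem \ref{main} also identifies the invariant measures with the harmonic
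measures of L.~Garnett \cite{G}.

\begin{corollary}\label{furst}
The following hold for a residual set of $\gamma\in\Hyp$.
\begin{enumerate}
\item $\Pi_*$ is an affine bijection from the $h^s$-invariant probability
measures onto the harmonic measures. In particular $h^s$ is uniquely ergodic
if and only if the harmonic measure is unique.
\item Every weak limit of normalized area measures of immersed leafwise disks,
with arbitrary centers and radii tending to $\infty$, is harmonic.
\item The flow $g^t$ is mixing for the lift of every ergodic harmonic measure.
\end{enumerate}
\end{corollary}

Indeed, $\Pi_*$ maps the $B$-invariant probability measures bijectively onto
the harmonic measures \cite{BM}, whence (1). If the disks are lifted to
$\hat M$ by their inward radial vectors, every limit measure is
$h^s$-invariant (\cite{BG}, \cite[Section 4]{M2}), whence (2). Without a
condition on the metric, (2) is false \cite{M2}. Finally, by (1) the lift of
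an ergodic harmonic measure is ergodic for $h^s$. By (\ref{comm}), a weak
$L^2$ limit of $f\circ g^t$ as $t\to+\infty$ is $h^s$-invariant, hence
constant. This is (3).

We do not settle Question \ref{question} for a prescribed metric. Two
results on prescribed metrics are proved in Section 4. First, minimality of
the $B$-action always implies that $h^s$ has a dense orbit. Second, for a
certain nonminimal foliation rigidity fails on an open set of smooth, or
even H\"older, conformal structures. Thus Theorem \ref{main} has no analogue
in those classes.

The idea of the proof is as follows. A nonrigid metric has long horocycle
arcs which lie mostly in a compact set $K$ that is thin in the direction of
$g^t$. We perturb the metric at random, independently on very narrow tubes
of plaques. Two arcs which lie mostly in $K$ and come from nearby points
determine a map of an interval which must be almost affine. We use this
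twice: to show that such an arc is influenced by exponentially many tubes,
and then to show that it survives the perturbation with doubly exponentially
small probability. The first use is a variant of M.~Ratner's shearing
argument \cite{R}. The square-function analysis of quasisymmetric maps goes
back to L.~Carleson \cite{Car}. Small rough perturbations are familiar from
the study of generic $C^1$ expanding maps \cite{Q,AB}, and Poincar\'e series
were used to deform laminations in \cite{D}.

\section{Deformations of the metric}

The leaves of any $\gamma\in\Met$ are conformally covered by the upper half
plane $\HH$. By A.~Candel's theorem \cite{Can} (see also \cite{AS}), $\gamma$
is conformal to a unique $\gamma^\sharp\in\Hyp$. The map
$\gamma\mapsto\gamma^\sharp$ is continuous, as one sees by applying the same
theorem to the product of $M$ with a convergent sequence. By the flows of
$\gamma$ we mean those of $\gamma^\sharp$. Metrics which are $C^\infty$ on $M$
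will be called smooth; they are dense in $\Met$.

For $x\in\hat M$, let $e_x:\HH\to M$ be the holomorphic covering of the
leaf which sends the upward direction at $i$ to $x$. The right action of
$G=PSL(2,\R)$ is given by $e_{x\omega}=e_x\circ\omega$, and $x\omega$ is
continuous in $(\gamma,x,\omega)$. Write $x[z]\in\hat M$ for the image by
$e_x$ of the upward direction at $z$. Thus
$$x[s+ie^t]=g^th^s(x).$$
Let $D_\rho\subset\HH$ be the hyperbolic disk of radius $\rho$ centered at
$i$. We denote by $\dist$ fixed Riemannian distances on $M$ and $\hat M$.

A quasiconformal homeomorphism $w$ of $\HH$, with Beltrami coefficient
$\mu=\mu_w$, can be written uniquely as $w=m(w)\circ\bar w$, where
$m(w)\in G$ and $\bar w$ fixes $0,1,\infty$. Write $\|\mu\|$ for the sup norm.
As $\|\mu\|\to0$, the map $\bar w$ tends uniformly to the identity in the
spherical metric, and for bounded real $t$,
\begin{equation}\label{var}
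\bar w(t)=t+V[\mu](t)+O(\|\mu\|^2),\quad
V[\mu](t)=-\frac2\pi\Re\iint_\HH
\frac{t(t-1)\,\mu(\zeta)}{\zeta(\zeta-1)(\zeta-t)}.
\end{equation}
See \cite[Chapter V]{Ah}. It follows that
\begin{equation}\label{mw}
m(\omega'w\omega)=\omega'm(w\omega)=\omega'm(w)\,\omega\,(1+o(1))
\qquad(\|\mu\|\to0),
\end{equation}
uniformly for $\omega'\in G$ and for $\omega$ in a compact subset of $G$.
Here $1+o(1)$ is an element of $G$ tending to the identity.

For an interval $I=[a,a']$ with midpoint $a''$, put $\alpha_I(z)=a+|I|z$ and
$$
R_I=\frac{|\bar w(I)|}{|I|},\qquad
\Delta_I=\frac{\bar w(a)-2\bar w(a'')+\bar w(a')}{|\bar w(I)|}.
$$
We have $m(w\alpha_I)=m(w)\alpha_{\bar w(I)}$ and
$\Delta_I=1-2\,\overline{w\alpha_I}(1/2)$. So (\ref{var}) gives, uniformly
in $I$,
\begin{equation}\label{delta}
\Delta_I=\Re\iint_\HH\mu\,Q_I+O(\|\mu\|^2),\qquad
Q_I(\zeta)=\frac{-|I|}{\pi(\zeta-a)(\zeta-a')(\zeta-a'')}.
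\end{equation}
The $L^1$ norm of $Q_I$ is finite and independent of $I$, so
$\Delta_I=O(\|\mu\|)$.

Dyadic intervals will always be contained in $[0,1]$, and those of length
$2^{-n}$ are said to be of generation $n$. Let $R_n$ be the function on
$[0,1]$ which equals $R_I$ on each $I$ of generation $n$.

\begin{lemma}\label{mart}
We have
$$\int_0^1(R_n-1)^2=\sum_{I\ {\rm dyadic},\ |I|>2^{-n}}|I|R_I^2\Delta_I^2.$$
If $\|\mu\|$ is small and $n\|\mu\|^2\leq1$, then
$\int_0^1(R_n-1)^4\leq Cn^2\|\mu\|^4$ with an absolute constant $C$.
\end{lemma}

\begin{proof}
On the two halves of an interval $I$ of generation $k$, the function
$R_{k+1}$ takes the values $R_I(1\pm\Delta_I)$. So $(R_k)$ is a martingale
with $R_0=1$, and the identity expresses the orthogonality of its
increments. Also $\int R_k^4\leq(1+C\|\mu\|^2)^k$, which is bounded for
$k\leq n$. Burkholder's square function inequality yields
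$$
\int(R_n-1)^4\leq C\int\Bigl(\sum_{k<n}(R_{k+1}-R_k)^2\Bigr)^2
\leq Cn\|\mu\|^4\sum_{k<n}\int R_k^4\leq Cn^2\|\mu\|^4.\qedhere
$$
\end{proof}

Let $k$ be a bounded leafwise symmetric $2$-tensor. Write
$e_x^*\gamma=p\,|dz|^2$, and let $k_{11},k_{12},k_{22}$ be the components of
$e_x^*k$. The Beltrami coefficient of the metric $e_x^*(\gamma+\varepsilon k)$
is $\varepsilon\mu_x[k]+O(\varepsilon^2)$, where
$\mu_x[k]=(k_{11}-k_{22}+2ik_{12})/4p$. Define
$$a_J(\gamma,x;k)=\Re\iint_\HH\mu_x[k]\,Q_J.$$
If $k$ is continuous on $M$, this is continuous in $(\gamma,x)$ by dominated
convergence. From now on a foliated chart is the product of a disk and a
cube in $\R^q$, with closure contained in a larger chart.

\begin{lemma}\label{nondeg}
Let $\gamma_0\in\Hyp$. There are an open neighbourhood $\WW$ of $\gamma_0$ in
$\Met$, smooth tensors $k_1,\dots,k_N$, each supported in a foliated chart, a
finite set $\JJ$ of dyadic intervals, and $c>0$, such that
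$$\max_{1\leq j\leq N,\ J\in\JJ}|a_J(\gamma,x;k_j)|\geq c,\qquad
\forall\gamma\in\WW,\ \forall x\in\hat M.$$
\end{lemma}

\begin{proof}
By compactness it suffices to find, for a given $x$, one $k$ and one $J$
with $a_J(\gamma_0,x;k)\neq0$. Let $L=\Gamma\backslash\HH$ be the leaf
uniformized by $e_x$. It is enough to find such a tensor on $L$ alone, smooth
and compactly supported. For by a partition of unity we may then take it
supported in one plaque, and extend it to $M$ with a transverse cutoff. As
the cutoff shrinks, the restrictions to $L$ converge boundedly and pointwise
to the original tensor.

Suppose there is no such tensor on $L$. By approximation,
$\iint\mu Q_J=0$ for every bounded $\Gamma$-invariant Beltrami differential
$\mu$ and every dyadic $J$. Equivalently, each Poincar\'e series
$\sum_{\beta\in\Gamma}(Q_J\circ\beta)\beta'^2$ vanishes.

If $[0,1]$ is not contained in the limit set of $\Gamma$, choose $J$ inside an
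open disk of $\mathbb C$ which is disjoint from its other $\Gamma$-translates
and from $\Gamma\infty$. On that disk the terms with $\beta\neq1$ are
holomorphic and their sum converges in $L^1$, whereas $Q_J$ has poles. So the
series does not vanish, a contradiction.

Otherwise some hyperbolic $\beta\in\Gamma$ has its repelling fixed point in
$(0,1)$. For $\mu$ as above, $V=V[\mu]$ is zero on $[0,1]$, because
$V(0)=V(1)=0$ and its dyadic second differences $|J|\Re\iint\mu Q_J$ vanish.
Since $\mu$ is $\Gamma$-invariant, the vector field $\beta_*V-V$ is a
polynomial. It vanishes near the repelling point, so $\beta_*V=V$, and
therefore $V=0$ on $\R$. By the standard description of infinitesimally
trivial deformations \cite{GL}, $\mu$ annihilates all the integrable
holomorphic quadratic differentials on $L$. As $\mu$ is arbitrary, $L$ has no
nonzero such differential, and is a thrice punctured sphere. This is
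impossible, since the injectivity radius of the leaves is bounded below.
\end{proof}

\section{Proof of Theorem \ref{main}}

A compact set $K\subset\hat M$ is called {\em $(\theta,b)$-thin} for a metric
$\gamma$ if $g^t(K)\cap K=\emptyset$ whenever $\theta\leq|t|\leq b$. This is
an open condition on $\gamma$.

\begin{proposition}\label{prop}
Every $\gamma_0\in\Hyp$ has an open neighbourhood $\UU$ in $\Hyp$ with the
following property. For each $b\in(0,1]$ there is $\theta\in(0,b)$ such that,
if $K$ is $(\theta,b)$-thin for $\gamma\in\UU$, then $\gamma$ is a limit of
metrics in $\Hyp$ for which every $h^s$-invariant probability measure $\nu$
satisfies $\nu(K)<1-\theta$.
\end{proposition}

Let us first deduce Theorem \ref{main}. Cover $\Hyp$ by countably many such
$\UU$. Let $b$ be rational, $\theta=\theta(\UU,b)$, and let $K$ be a finite
union of closed balls taken from a countable basis of $\hat M$. The
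$\gamma\in\UU$ for which $K$ is $(\theta,b)$-thin form an open set. Those
among them having an $h^s$-invariant probability measure with
$\nu(K)\geq1-\theta$ form a relatively closed subset $Z(\UU,b,K)$, which is
nowhere dense by the proposition.

Now let $\gamma\in\UU$ be nonrigid. Some ergodic $h^s$-invariant measure $\nu$
is then not $g^t$-invariant. Its stabilizer in $\R$ is discrete, so there is a
rational $b\in(0,1]$ such that $g^t_*\nu\neq\nu$ for $0<|t|\leq b$. By
(\ref{comm}), $g^t$ maps the generic points of $\nu$ to those of $g^t_*\nu$.
Hence any compact set of generic points of $\nu$ is $(\theta,b)$-thin. Take
one of measure at least $1-\theta$ and enlarge it slightly to a set $K$ of
our countable family. Then $\gamma\in Z(\UU,b,K)$. So the nonrigid metrics
form a meager set, as required.

\medskip
The rest of this section proves Proposition \ref{prop}. Take
$\WW,k_j,\JJ,c$ from Lemma \ref{nondeg}. Shrink $\WW$ so that each
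$\gamma\in\WW$ is negatively curved, and both $\gamma$ and $\gamma^\sharp$ are
$2$-bi-Lipschitz to $\gamma_0$. Put $\UU=\WW\cap\Hyp$. Near the identity of
$G$ we use the coordinates
\begin{equation}\label{coord}
m(z)=u+\frac{e^vz}{1-\kappa z},\qquad O_r=\{m\mid |u|,|v|,|\kappa|\leq r\}.
\end{equation}
Given $b$, fix $0<r\leq b/100$ so that $\omega\mapsto x\omega$ is injective
on $O_{4r}$ for all $x\in\hat M$ and all metrics in $\WW$. This is possible
because their injectivity radii have a common lower bound.

Below, $C$ denotes positive constants which {\em depend only on $\gamma_0$
and $b$}, through the choices just made. Let $d>0$ be small in terms of these
constants, and put $\theta=d^5$.

Let $\gamma$ and $K$ be as in the proposition. Choose a smooth
$\gamma_*\in\WW$, as close to $\gamma$ as we wish, for which $K$ is still
$(\theta,b)$-thin. Finally let $T$ be an integer, and put
$$\varepsilon=d/\sqrt T,\qquad \delta=e^{-T^3}.$$
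All the assertions below are made for $T$ sufficiently large in terms of
everything chosen before it. The symbol $o(1)$ refers to $T\to\infty$, and is
uniform in the remaining variables.

Fix a smooth function $\psi\geq0$ supported in $(-1,1)^q$ whose
$\Z^q$-translates sum to $1$. If $t$ is the transverse coordinate in the chart
of $k_j$, put
$$k_\lambda=\psi(t/\delta-{\bf n})\,k_j,\qquad \lambda=(j,{\bf n}),\ \ {\bf n}\in\Z^q.$$
Let $\Lambda$ be the finite set of $\lambda$ with $k_\lambda\neq0$. Give
$\{0,1\}^\Lambda$ the uniform probability measure, and for
$\sigma\in\{0,1\}^\Lambda$ define
$$\gamma_\sigma=\gamma_*+\varepsilon\sum_\lambda\sigma_\lambda k_\lambda.$$
The cutoff functions are constant on plaques. So $\gamma_\sigma\to\gamma_*$ in
$\Met$ and $\gamma_\sigma^\sharp\to\gamma_*^\sharp$, uniformly in $\sigma$.
We shall show that most $\gamma_\sigma^\sharp$ have the required property.

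\subsection*{Comparison of nearby leaves}
We consider pairs $(\sigma,x)$ and $(\sigma',x')$. It is understood that
$e_x$ and $x\omega$ refer to $\gamma_\sigma$, while $e_{x'}$ and $x'\omega$
refer to $\gamma_{\sigma'}$.

\begin{lemma}\label{match}
There are a constant $C_0$, depending only on $\gamma_0$, and a sequence
$\xi_T\to0$ as follows. If $\dist(x,x')\leq e^{-T^3/2}$, then for any
$\sigma,\sigma'$ there is a quasiconformal homeomorphism $w$ of $\HH$ with
$m(w)=1+o(1)$ such that, for $\rho=10T$,
\begin{equation}\label{M}
\|\mu_w\|\leq C_0\varepsilon,\qquad
\dist\bigl(x\omega,\ x'm(w\omega)\bigr)\leq\xi_T
\quad\mbox{whenever }\omega(i)\in D_\rho.
\end{equation}
Moreover $\mu_w=0$ outside $D_{T^2}$, and if $\dist(x,x')\leq e^{-T^4}$, then
\begin{equation}\label{muw}
\mu_w=\varepsilon\sum_\lambda(\sigma'_\lambda-\sigma_\lambda)\mu_x[k_\lambda]
+O(\varepsilon^2)\quad\mbox{on }D_{T^2}.
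\end{equation}
\end{lemma}

When (\ref{M}) holds, we say that $w$ {\em matches $(\sigma,x)$ to
$(\sigma',x')$ up to radius $\rho$}.

\begin{proof}
Let $E_x:\R^2\to M$ be the leafwise exponential map of $\gamma_*$, written in
the positive orthonormal frame determined by $x$. It is a universal covering
of the leaf, and $E_x^*\gamma_*$ dominates the Euclidean metric. By Gronwall's
inequality the first and second derivatives of $(x,X)\mapsto E_x(X)$ grow at
most exponentially in $|X|$. Thus on $\{|X|\leq4T^2\}$,
\begin{equation}\label{exp}
\dist(E_x,E_{x'})\leq e^{-T},\qquad
E_{x'}^*\gamma_*=(1+O(e^{-T}))E_x^*\gamma_*,
\end{equation}
the latter in the sense of quadratic forms. The $C^1$ norm of
$\gamma_{\sigma'}$ on $M$ is $O(e^{T^3})$. So if $\dist(x,x')\leq e^{-T^4}$,
then (\ref{exp}) also holds with $\gamma_{\sigma'}$ in place of $\gamma_*$.

Write $e_x=E_x\circ\Phi$ and $e_{x'}=E_{x'}\circ\Phi'$ with
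$\Phi(i)=\Phi'(i)=0$, and put $f=\Phi'^{-1}\Phi$. The maps $\Phi,\Phi'$ change
the distance from the base point by a factor at most $4$. On $D_{T^2}$ the
maps $e_x$ and $e_{x'}\circ f$ are therefore $e^{-T}$-close, and
$f(D_{T^2})\supset D_{T^2/16}$. The coefficient $\mu_f$ is that of the metric
$\Phi^*E_{x'}^*\gamma_{\sigma'}$. By (\ref{exp}), on $D_{T^2}$ it is bounded by
$C_0\varepsilon$, and it satisfies (\ref{muw}) under the stronger hypothesis.

Let $w$ fix $i$ and have coefficient $\mu_f$ on $D_{T^2}$ and $0$ elsewhere.
By Mori's theorem, $w(D_{T^2})\supset D_{T^2/16}$ and
$w(D_{11T})\subset D_{30T}$. The map $\Psi=fw^{-1}$ fixes $i$, and both $\Psi$
and $\Psi^{-1}$ are conformal on $D_{T^2/16}$. Pass to the unit disk model,
where this set has Euclidean radius $\tau=\tanh(T^2/32)$, and compose $w$ with
a rotation so that $\Psi'(0)>0$. By the Schwarz lemma applied to $\Psi$ and
$\Psi^{-1}$, the function $\chi(z)=\Psi(\tau z)/z$ satisfies $|\chi|\leq1$ and
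$\chi(0)\geq\tau^2$. As $\Re(1-\chi)\geq0$, we get
$$|1-\chi(z)|\leq 2(1-\tau^2)/(1-|z|).$$
Hence $\Psi$ moves the points of $D_{30T}$ by a hyperbolic distance $o(1)$, and
$e_x$ is $o(1)$-close to $e_{x'}\circ w$ on $D_{11T}$.

Let $\omega(i)\in D_{10T}$. Since $\overline{w\omega}$ tends to the identity,
$e_{x\omega}$ and $e_{x'm(w\omega)}$ are $o(1)$-close on $D_1$. Both metrics
tend to $\gamma_*$, and for $\gamma_*$ a point $y$ is determined by
$e_y|_{D_1}$. Compactness of $\hat M$ now gives (\ref{M}).

Finally, $m(w)$ is $o(1)$-close to a rotation about $i$, because $w(i)=i$.
By (\ref{M}) it moves $x'$ by $o(1)$. The rotations act freely on $\hat M$, so
$m(w)=1+o(1)$.
\end{proof}

\subsection*{Two arcs which lie mostly in $K$}
Say that $(\sigma,y)$ is {\em $n$-trapped} if the set
$$\{s\in[-2,2]\mid y[s+i2^{-n}]\notin K\}$$
has Lebesgue measure at most $d^4$.

\begin{lemma}\label{key}
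Let $T\leq n\leq5T$. Suppose that $(\sigma,y)$ and $(\sigma',y')$ are
$n$-trapped, that $w$ matches them up to radius $5T$, and that
$m=m(w)\in O_r$.
\begin{enumerate}
\item The coordinates of $m$ satisfy $|v|,|\kappa|\leq r/4$.
\item If $m=1+o(1)$, then $\int_0^1(R_n-1)^2\leq Cd^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $n\varepsilon^2\leq5d^2$, Lemma \ref{mart} gives
\begin{equation}\label{four}
\int_0^1(R_n-1)^4\leq Cd^4.
\end{equation}
Let $P(s)=\int_0^sR_n$ be the piecewise linear interpolation of $\bar w$ on
$[0,1]$, so that $P(s)=s+o(1)$. The map $\phi=m\circ P:[0,1]\to[-2,2]$ is
increasing, and
\begin{equation}\label{phi}
\log\phi'(s)=v-2\log(1-\kappa P(s))+\log R_n(s).
\end{equation}
Let $Y$ be the set of $s\in[0,1]$ such that
$$|R_n(s)-1|\leq b/4,\qquad y[s+i2^{-n}]\in K,\qquad
y'[\phi(s)+i2^{-n}]\in K.$$
The first condition implies $\phi'(s)\geq1/2$ and $|\log\phi'(s)|\leq b$.
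By (\ref{four}) and the trapping, $[0,1]\setminus Y$ has measure at most
$Cd^4$.

Let $s\in Y$ lie in the interval $I$ of generation $n$, and put
$\omega(z)=s+2^{-n}z$. This is $\alpha_I$ composed on the right with a
translation of length at most $1$. By (\ref{mw}), $m(w\omega)$ is the map
$z\mapsto m(P(s)+2^{-n}R_n(s)z)$, up to a factor $1+o(1)$ on the right. The
identity
\begin{equation}\label{shear}
m(p+\ell z)=m(p)+\frac{m'(p)\,\ell z}{1-\kappa\ell z/(1-\kappa p)}
\end{equation}
shows that, up to another such factor, it is
$z\mapsto\phi(s)+2^{-n}\phi'(s)z$. Since $\omega(i)\in D_{5T}$, we get from
(\ref{M})
$$\dist\bigl(y[s+i2^{-n}],\ g^{\log\phi'(s)}(y'[\phi(s)+i2^{-n}])\bigr)=o(1).$$
On the other hand, $\dist(K,g^tK)$ has a positive lower bound for
$\theta\leq|t|\leq b$, independent of large $T$ and of $\sigma'$. Therefore
\begin{equation}\label{flat}
|\log\phi'|<\theta\quad\mbox{on }Y.
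\end{equation}

By (\ref{four}), $|\log R_n|\leq Cd$ on a subset of $Y$ of measure greater
than $3/4$. So (\ref{phi}) and (\ref{flat}) give
$|v-2\log(1-\kappa p)|\leq Cd$ at two points $p\in[0,1]$ at least $1/2$ apart.
Hence $|v|,|\kappa|\leq Cd\leq r/4$, which is (1).

In case (2), $|R_n-1|\leq3\theta$ on $Y$. The integral of $(R_n-1)^2$ over
$[0,1]\setminus Y$ is at most $Cd^4$, by (\ref{four}) and the Cauchy--Schwarz
inequality.
\end{proof}

\subsection*{Witnesses}
Let $A=g^{\log2}$. Let $\DD$ be the set of dyadic intervals of generations
$T,\dots,2T-1$. Give $I\in\DD$ the {\em weight} $|I|/T$, so that the total
weight is $1$. For a pair $(\sigma,y)$ and $I=[a,a+2^{-k}]\in\DD$, put
$$x_I=y[a+i2^{-3T}],\qquad y_I=y\alpha_I=A^{3T-k}(x_I).$$
Call $I$ {\em good} if $(\sigma,A^nx_I)$ is $n$-trapped for every $n\geq0$.
Call $y$ a {\em witness} for $\sigma$ if $(\sigma,y)$ is $3T$-trapped and the
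good intervals have total weight at least $1/2$.

\begin{lemma}\label{wit}
If $\gamma_\sigma$ has an $h^s$-invariant probability measure with
$\nu(K)\geq1-\theta$, then $\sigma$ has a witness.
\end{lemma}

\begin{proof}
Let $X$ be the set of $x$ such that the orbit $h^s(x)$ spends a proportion at
most $d^4/4$ of every time interval $[0,L]$ and $[-L,0]$ outside $K$. By the
maximal ergodic inequality, $\nu(X)\geq1-8d$. Since
$(A^nx)[s+i2^{-n}]=h^{2^ns}(x)$, the pair $(\sigma,A^nx)$ is $n$-trapped for
all $x\in X$ and $n\geq0$.

Choose $x$ with law $\nu$ and put $y=A^{3T}x$. Each $x_I=h^{2^{3T}a}(x)$ has
law $\nu$, so the expected weight of the intervals which are not good is at
most $8d$. Thus $y$ is a witness with probability at least $1-24d>0$.
\end{proof}

We have $\sum_\lambda|\mu_x[k_\lambda]|=\sum_j|\mu_x[k_j]|\leq C$. Hence there
is $\rho_0$, depending only on $\gamma_0$, with the following property. If
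$S(x)$ is the set of $\lambda$ such that the support of $k_\lambda$ meets
$e_x(D_{\rho_0})$, then
\begin{equation}\label{tail}
\sum_{\lambda\notin S(x)}|a_J(\gamma_\sigma,x;k_\lambda)|\leq c/8,
\qquad\forall J\in\JJ.
\end{equation}
The disk $e_x(D_{\rho_0})$ meets a bounded number of plaques of each chart,
and on a plaque at most $2^q$ of the cutoff functions of that chart are
nonzero. So $\#S(x)\leq C_1$, where $C_1$ depends only on $\gamma_0$.

The next lemma says that no single $k_\lambda$ has much influence on a
witness.

\begin{lemma}\label{spread}
Fix $(\sigma,y)$ and $\lambda\in\Lambda$. In each generation there are at
most $C$ good intervals $I\in\DD$ with $\lambda\in S(y_I)$.
\end{lemma}

\begin{proof}
Let $\lambda=(j,{\bf n})$. In the chart of $k_j$, let $z(t)\in\hat M$ be the
first coordinate direction at the center of the plaque $t$. If
$\lambda\in S(y_I)$, then $y_I=z(t_I)\omega_I$, where
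$|t_I-\delta{\bf n}|\leq C\delta$ and $\omega_I$ lies in a compact subset of
$G$ depending only on $\gamma_0$. Divide this subset into at most $C$ pieces,
so that $\omega'^{-1}\omega\in O_{r/2}$ for $\omega,\omega'$ in the same piece.
Suppose that $I\neq I'$ are good, of the same generation $k$, and that
$\omega_I,\omega_{I'}$ lie in one piece. We derive a contradiction.

By Lemma \ref{match}, some $w$ matches $(\sigma,z(t_I))$ to
$(\sigma,z(t_{I'}))$ up to radius $10T$. Let ${\bf a}\in G$ be multiplication
by $2$, so that $Ax=x{\bf a}$, and put
$$w_l={\bf a}^{-l}\omega_{I'}^{-1}\,w\,\omega_I{\bf a}^l,\qquad0\leq l\leq3T.$$
It follows directly from (\ref{M}) that $w_l$ matches $(\sigma,A^ly_I)$ to
$(\sigma,A^ly_{I'})$ up to radius $5T$. Both pairs are $n$-trapped for
$n=3T-k+l\in[T,5T]$.

We claim that $m(w_l)\in O_r$ for all these $l$. For $l=0$ this follows from
(\ref{mw}). If it holds for $l$, then the coordinates of $m(w_l)$ satisfy
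$|u|\leq r$ and $|v|,|\kappa|\leq r/4$, by Lemma \ref{key} (1). By (\ref{mw}),
those of $m(w_{l+1})$ are $(u/2,v,2\kappa)+o(1)$. This proves the claim.

Now $y_I=h^s(y_{I'})$ with $1\leq|s|\leq2^{2T}$. Choose $l\leq3T$ so that
$s'=2^{-l}s$ satisfies $2r\leq|s'|\leq4r$, and put $x=A^ly_{I'}$. Then
$A^ly_I=h^{s'}(x)$, and (\ref{M}) gives
$$\dist\bigl(h^{s'}(x),\ x\,m(w_l)\bigr)\leq\xi_T.$$
But by the choice of $r$ and compactness, $\dist(h^{s'}(x),xO_r)$ has a
positive lower bound for $\gamma_*$, uniform in $x$ and $s'$. Half of that
bound is valid for every $\gamma_\sigma$ when $T$ is large. This contradicts
$\xi_T\to0$.
\end{proof}

\subsection*{Witnesses are improbable}

\begin{lemma}\label{prob}
Let $y$ be a witness for $\sigma$. The set of $\sigma'$ which have a witness
$y'$ with $\dist(y,y')\leq e^{-T^4}$ has probability at most $\exp(-2^T/C)$.
\end{lemma}

\begin{proof}
Keep $\sigma$ and $y$ fixed. For each $I\in\DD$, use Lemma \ref{nondeg} to
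choose $j=j_I$ and $J=J_I\in\JJ$ with $|a_J(\gamma_\sigma,y_I;k_j)|\geq c$.
Define
$$
\ell_I(\sigma')=\sum_{\lambda\in S(y_I)}(\sigma'_\lambda-\sigma_\lambda)\,
a_{J}(\gamma_\sigma,y_I;k_\lambda),\qquad
\EE_I=\{\sigma'\mid|\ell_I(\sigma')|\geq3c/8\}.
$$
Compare $\sigma'=0$ with the $\sigma'$ which is $1$ exactly at the indices
$(j,{\bf n})$, ${\bf n}\in\Z^q$. By (\ref{tail}), the two values of $\ell_I$
differ by at least $7c/8$. So $\EE_I$ is nonempty. As it depends only on the
coordinates in $S(y_I)$, its probability is at least $p_0=2^{-C_1}$.

Let $W(\sigma')$ be the total weight of the good $I$ such that
$\sigma'\in\EE_I$. Its expectation is at least $p_0/2$. Changing the single
coordinate $\sigma'_\lambda$ changes $W$ by at most $c_\lambda$, the weight of
the good $I$ with $\lambda\in S(y_I)$. We have $\sum c_\lambda\leq C_1$, and
$c_\lambda\leq C2^{-T}$ by Lemma \ref{spread}. McDiarmid's bounded differences
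inequality \cite{Mc} shows that the event $W\leq p_0/4$ has probability at most
$$\exp\Bigl(-2(p_0/4)^2\big/\sum_\lambda c_\lambda^2\Bigr)\leq\exp(-2^T/C).$$

It remains to show that if $W(\sigma')>p_0/4$, then $\sigma'$ has no witness
$y'$ as in the statement. Suppose it has one. Match $(\sigma,y)$ to
$(\sigma',y')$ by the map $w$ of Lemma \ref{match}. By Lemma \ref{key} (2),
\begin{equation}\label{upper}
\int_0^1(R_{3T}-1)^2\leq Cd^4.
\end{equation}
The same bound holds for every $R_k$ with $k\leq3T$. So the $I\in\DD$ with
$R_I<1/2$ have weight at most $Cd^4\leq p_0/8$. There remains a set
$\DD'\subset\DD$, of weight at least $p_0/8$, on which $R_I\geq1/2$ and
$\sigma'\in\EE_I$.

For $I\in\DD'$, let $I^*=\alpha_I(J_I)$. This dyadic interval lies a bounded
number of generations below $I$. So its generation is less than $3T$, and
$R_{I^*}\geq1/4$. Also $\alpha_I^{-1}(D_{T^2})\supset D_{T^2-3T}$. Changing
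variables by $\alpha_I$ in (\ref{delta}) and using (\ref{muw}), we obtain
$$
\Delta_{I^*}/\varepsilon=\sum_{\lambda\in\Lambda}
(\sigma'_\lambda-\sigma_\lambda)\,a_{J_I}(\gamma_\sigma,y_I;k_\lambda)+o(1).
$$
By (\ref{tail}) and the definition of $\EE_I$, this gives
$|\Delta_{I^*}|\geq c\varepsilon/8$. The map $I\mapsto I^*$ is at most
$\#\JJ$ to one. The identity in Lemma \ref{mart} therefore yields
$$
\int_0^1(R_{3T}-1)^2\geq C^{-1}\varepsilon^2\sum_{I\in\DD'}|I|
\geq C^{-1}\varepsilon^2T\,p_0/8=C^{-1}d^2\,p_0/8.
$$
Since $d$ is small, this contradicts (\ref{upper}).
\end{proof}

To finish, cover $\hat M$ by $O(e^{(q+3)T^4})$ sets of diameter at most
$e^{-T^4}$. For each of them, the $\sigma$ having a witness in that set have
probability at most $\exp(-2^T/C)$: either there is no such $\sigma$, or we
fix one and apply Lemma \ref{prob}. So the probability that $\sigma$ has a
witness at all is
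$$O\bigl(\exp((q+3)T^4-2^T/C)\bigr),$$
which tends to $0$. By Lemma \ref{wit}, for large $T$ there is $\sigma$ such
that $\nu(K)<1-\theta$ for every $h^s$-invariant probability measure $\nu$ of
$\gamma_\sigma^\sharp$. These metrics tend to $\gamma_*^\sharp$, which is as
close to $\gamma$ as we wish. This proves Proposition \ref{prop}, and with it
Theorem \ref{main}. \qed

\section{Prescribed metrics}

The following is proved in \cite{MMV} when some leaf is not simply connected.
That hypothesis can be dropped.

\begin{proposition}
For any $\gamma\in\Hyp$ with minimal $B$-action, the points with dense
$h^s$-orbit form a residual subset of $\hat M$.
\end{proposition}

\begin{proof}
The points whose orbits avoid a given nonempty open set form a closed
invariant proper subset. So it suffices to show that a closed
$h^s$-invariant set $Z$ with an interior point $x$ is all of $\hat M$.

Put $n_\kappa(z)=z/(1-\kappa z)$. Given $v\in\R$ and $u>0$, let $s=ue^{-v/2}$
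and $\kappa=(1-e^{-v/2})/s$. By (\ref{shear}),
$$h^s(xn_\kappa)=(g^vh^u(x))\,n_{\kappa e^{v/2}}.$$
As $u\to\infty$ we have $\kappa\to0$, so this point eventually lies in $Z$.
If $x_\infty$ is a limit point of $h^u(x)$, it follows that
$g^v(x_\infty)\in Z$ for every $v$. Thus $Z$ contains a $B$-orbit, and
$Z=\hat M$.
\end{proof}

Our last result shows that Theorem \ref{main} requires metrics of low
transverse regularity.

\begin{theorem}\label{last}
There are a foliation satisfying Assumption \ref{ass} and a nonempty open
subset of $\Met$ such that $\gamma^\sharp$ is nonrigid for every H\"older
continuous $\gamma$ in this subset.
\end{theorem}

\begin{proof}
Let $\Sigma$ be a closed oriented surface of genus $2$, and identify its
Teichm\"uller space with $\R^6$. Choose lifts
$\rho_\tau:\pi_1(\Sigma)\to SL(2,\R)$ of the Fuchsian representations,
depending smoothly on $\tau\in\R^6$. Let $\tau:S^6\to\R^6$ be the orthogonal
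projection, which maps a closed hemisphere homeomorphically onto the closed
unit ball. Let $(M,\FF)$ be the suspension of the action
$$\beta\cdot(p,[X:u])=(p,[\rho_{\tau(p)}(\beta)X:u])$$
of $\pi_1(\Sigma)$ on $S^6\times{\mathbb P}(\R^2\oplus\R)$. For each $p$ there
is a compact leaf $\Sigma_p=\{X=0\}$.

Pull back to $M$ a metric on $\Sigma$ representing $0\in\R^6$, and let
$\gamma$ be a H\"older metric close to it. The Teichm\"uller class of
$\gamma|_{\Sigma_p}$ lies in the unit ball and is continuous in $p$. By
Brouwer's theorem it equals $\tau(p)$ for some $p$. Fix this $p$, and identify
the universal cover of $\Sigma_p$ conformally with $\HH$ so that the deck group
acts by $\rho_{\tau(p)}$. The function
$$\mathcal N(z,X)=|X_1-X_2z|\,(\Im z)^{-1/2}$$
is $SL(2,\R)$-invariant, so it defines a norm on the flat plane bundle
$\{u=1\}$ over $\Sigma_p$. On the leaf parametrized by
$\HH\times\{(1,0)\}$ we have $\mathcal N=(\Im z)^{-1/2}$. Hence the Beltrami
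coefficient $\mu$ of $\gamma$ along this leaf satisfies $\|\mu\|<1$ and
$\mu(z)=O((\Im z)^{-a})$. Here and below, $a$ stands for various positive
exponents. Let $w=\bar w$ be the map with coefficient $\mu$.

We claim that $\Delta_I=O(|I|^{-a})$ for every interval with $|I|\geq1$.
The coefficient $\mu\circ\alpha_I$ is $O(|I|^{-a})$ where
$\Im z\geq|I|^{-1/2}$. For $0\leq t\leq1$, let $w_t$ fix $0,1,\infty$ and have
coefficient $t\mu\circ\alpha_I$. Then $\partial_tw_t=V[\mu_t]\circ w_t$ on
$\R$, where $|\mu_t|=O(|\mu\circ\alpha_I\circ w_t^{-1}|)$; see
\cite[Chapter V]{Ah}. The $w_t$ are uniformly H\"older in the spherical metric.
So $\mu_t$ is bounded, and is $O(|I|^{-a})$ outside a set of spherical area
$O(|I|^{-a})$. The kernel in (\ref{var}), as a quadratic differential on the
sphere, has only simple poles. H\"older's inequality thus gives
$\partial_tw_t(1/2)=O(|I|^{-a})$, and the claim follows.

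Write $\asymp$ for equality up to a bounded factor. By the claim and the
quasisymmetry of $w$, repeatedly doubling an interval of length at least $1$
changes $R_I$ by a bounded factor in total. Any two intervals become comparable
in size and position after suitable doublings. So $R_I\asymp1$ whenever
$|I|\geq1$. Since $\Im w(s+it)\asymp|w([s,s+t])|$, we conclude that
$\Im w(z)\asymp\Im z$ whenever either side is large.

For large $Y$, the curve $\{\Im w=Y\}$ with its upward normals is an orbit of
$h^s$ for $\gamma^\sharp$. Let $Z\subset\hat M$ be its closure. For $t\geq0$
we have $\mathcal N\circ\Pi\asymp(Ye^t)^{-1/2}$ on $g^t(Z)$, so
$g^t(Z)\cap Z=\emptyset$ for large $t$. The compact set $Z$ carries an
$h^s$-invariant probability measure, and this measure is not $g^t$-invariant.
\end{proof}

\end{document}
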